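\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wld}{wld}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{The wild local dimension of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number $d$ of parameters needed to obtain by specialization all $G$-extensions of all $p$-adic fields containing a number field $K$, wildly ramified ones included. For every finite group $G$, we bound the essential $p$-dimensions of $G$ over $\C$ by an explicit function of $d$. Conversely, we bound $d$ in terms of these dimensions when $K$ has enough roots of unity. In particular, the Sylow subgroups of groups of bounded arithmetic dimension satisfy Jordan's theorem.
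\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group and $K$ a number field. The essential dimension $\ed_K(G)$ counts the parameters needed to write down the $G$-extensions of all fields containing $K$ \cite{BR}. If one asks only for the $G$-extensions of the number fields containing $K$, one obtains the {\it arithmetic dimension} $\ad_K(G)$, cf.\ \cite{ON} and \cite[\S4.4]{KN}. Precise definitions are given in \S\ref{sec:families}. The usual lower bounds for $\ed_K(G)$ rest on valuations of high rank or on Brauer classes of large index over function fields. It is therefore a basic question how much of the essential dimension can be seen over number fields.

K\"onig and Neftin \cite{KN} showed that tame local extensions see almost none of it. For every $G$, they construct a family with two parameters that specializes to all $G$-extensions of $K_\fp$, for all but finitely many primes $\fp$. The same family works over each finite extension $K'/K$, again away from finitely many primes. This led them to suggest that the local counterpart of $\ad_K(G)$ is $2$, so that larger values would reflect failures of local global principles \cite[\S4.4]{KN}.

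For a fixed field the omitted primes do not matter, since they carry finitely many extensions \cite[\S4.5]{KN}. As $K'$ varies they carry infinitely many. We therefore define the {\it wild local dimension} $\wld_K(G)$ to be the least $d$ such that finitely many families with at most $d$ parameters specialize to every $G$-extension of every finite extension of $K_\fp$, for every prime $\fp$. One has
$$\wld_K(G)\le \ad_K(G)\le \ed_K(G).$$

We show that $\wld_K(G)$ is governed by the essential $p$-dimensions $e_p(G):=\ed_\C(G;p)$. By the theorem of Karpenko and Merkurjev \cite{KM}, $e_p(G)$ is the least dimension of a faithful complex representation of a Sylow $p$-subgroup of $G$. For $d\geq1$ put
$$J(d):=\bigl(2d\,(d+1)^{\lceil\log_2 2d\rceil+5}\bigr)^{2d}.$$

\medskip
\noindent{\bf Main Theorem.} {\it Let $K$ be a number field, $G$ a nontrivial finite group, and $d=\wld_K(G)$.

\noindent{\rm(1)} For every prime $p$, a Sylow $p$-subgroup of $G$ has an abelian normal subgroup of rank at most $2d$ and index at most $J(d)$. In particular,
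$$e_p(G)\le 2d\,J(d).$$
If $p>d+1$, then the Sylow $p$-subgroup is abelian and $e_p(G)\le d$.

\noindent{\rm(2)} If $K$ contains the $|G|$-th roots of unity, then
$$d\le 2+\max_p e_p^*(G).$$
Here $e_p^*(G)=e_p(G)$ if the Sylow $p$-subgroup is abelian, and $e_p^*(G)=e_p(G)^{4e_p(G)+2}$ otherwise.}
\medskip

Thus, given enough roots of unity, a class of finite groups has bounded wild local dimension if and only if its essential $p$-dimensions are uniformly bounded. Since $J$ is increasing, part (1) also holds for $d=\ad_K(G)$, over every number field. So for every finite group, a large essential $p$-dimension forces a large arithmetic dimension.

Noncommutativity is detected even when all ranks are small. A nonabelian group of order $p^3$ has arithmetic dimension at least $p-1$, and its essential dimension is $p$ when $\mu_p\subseteq K$. Apart from groups $\PSL_2(\F_q)$, only finitely many nonabelian simple groups have arithmetic dimension below a given bound, see \S\ref{sec:consequences}. Connected groups behave very differently: over a suitable number field, every reductive group has arithmetic dimension at most $2$, see Appendix \ref{sec:connected}.

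Part (1) resembles results on finite groups acting faithfully on a rationally connected variety of dimension $d$. These have abelian subgroups of bounded index \cite{PS,Bir}, their $p$-subgroups are abelian of rank at most $d$ for $p>d+1$ \cite[Theorem 2.2]{Xu}, and their abelian $p$-subgroups have rank at most $pd/(p-1)$ \cite[\S3]{KZ}. The last two bounds reappear here with the same constants. Our families, however, are arbitrary varieties, possibly of general type, so those results do not apply to them.

Part (2) marks the limit of local arguments. It gives $\wld_K(G)\le3$ for $G=\F_\ell\rtimes\F_\ell^\times$ and suitable $K$, although $\ed_\C(G)$ tends to infinity with $\ell$ \cite{Rei}. In particular, the abelian subgroup of bounded index in part (1) need not exist in $G$ itself. We do not settle the two questions of \cite{KN} concerning a single fixed number field, namely whether the parametric dimension is unbounded, and whether the Hilbert--Grunwald dimension is always at most $2$.

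The proof of part (1) takes place in an ultraproduct of increasingly ramified extensions of $K_\fp$, see Section \ref{sec:wild}. This field has a valuation with imperfect residue field. Two noncommuting elements force a symbol algebra to split over any field of definition of a suitable $G$-extension. The resulting norm equation becomes purely inseparable modulo $p$. It then has only one solution, and the coordinates of this solution must lie in the residue field of the field of definition. For part (2), the point is to descend along tame extensions of unbounded degree without multiplying the number of parameters, see Lemma \ref{lem:average}.

Reduction modulo $p$ was used to bound essential dimension by Farb, Kisin and Wolfson \cite{FKW}, and $p$-th powers in imperfect fields were used for related lower bounds by Daans, Dittmann and Fehm \cite{DDF}. The passage from Kummer classes to logarithmic differentials is the differential symbol, as in \cite{BK}.

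\section{Preparations}\label{sec:prep}

\subsection{Notation and setup}\label{sec:notation}
We write $\Gal_E$ for the absolute Galois group of a field $E\supseteq K$. A {\it $G$-extension} of $E$ is a Galois $G$-algebra over $E$, or equivalently a continuous homomorphism $\rho:\Gal_E\to G$ up to conjugation. Let $\ed_K(\rho)$ be the least transcendence degree over $K$ of a subfield to which $\rho$ descends. If $F$ is algebraically closed in $E$, then $\Gal_E\to\Gal_F$ is surjective, and $\rho$ descends to $F$ exactly when it factors through this map.

Suppose $\mu_q\subseteq E$. The symbol algebra $(a,b)_q$ is generated by $X,Y$ with $X^q=a$, $Y^q=b$ and $XY=\zeta YX$, for a fixed primitive $q$-th root of unity $\zeta$. If $E(a^{1/q})$ has degree $q$ over $E$, then $(a,b)_q$ is split if and only if $b$ is a norm from this field \cite[\S4.7]{GS}.

\subsection{Families and ultraproducts}\label{sec:families}
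A {\it family of dimension at most $d$} is a $G$-torsor $X\to Y$, where $Y$ is a $K$-scheme of finite type and dimension at most $d$. We allow $Y$ to be disconnected, so a finite union of families is a family. It {\it parametrizes} a class $\mathcal C$ of overfields of $K$ if, for each $L\in\mathcal C$, every $G$-extension of $L$ is the fiber at a point of $Y(L)$.

The least dimension of a family parametrizing the finite extensions of $K$ is $\ad_K(G)$. The least dimension of a family parametrizing the finite extensions of all the fields $K_\fp$ is $\wld_K(G)$. By Krasner's lemma, a $G$-extension of a finite extension $k/K_\fp$ descends to a number field between $K$ and $k$. Hence $\wld_K(G)\le\ad_K(G)$.

Ultraproducts are taken along nonprincipal ultrafilters on $\mathbb N$. The following is a standard compactness argument.

\begin{lem}\label{lem:compact}
Some family of dimension at most $d$ parametrizes $\mathcal C$ if and only if $\ed_K(\rho)\le d$ for every $G$-extension $\rho$ of every ultraproduct of members of $\mathcal C$.
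\end{lem}
\begin{proof}
A Galois $G$-algebra is given by finitely many structure constants, and being a fiber of a given family is a first order condition on them. By \L o\'s's theorem, a family parametrizing $\mathcal C$ also parametrizes its ultraproducts. A fiber descends to the residue field of the corresponding point, which proves one direction.

There are countably many families of dimension at most $d$, up to isomorphism. If none of them parametrizes $\mathcal C$, choose for each $i$ a $G$-extension of some $L_i\in\mathcal C$ which is not a fiber of any of the first $i$ families. The ultraproduct $\rho$ of these extensions is not a fiber of any family of dimension at most $d$. A $G$-extension of a finitely generated field of transcendence degree at most $d$ spreads out to such a family. Hence $\ed_K(\rho)>d$.
\end{proof}

\begin{rem}
The number $\ed_K(\rho)$ depends only on $\ker\rho$. Hence the invariants do not change if a specialization is only required to give the correct underlying field extension.
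\end{rem}

\subsection{Groups with small commutators}
The next lemma reduces part (1) to two numerical bounds.

\begin{lem}\label{lem:group}
Let $P$ be a finite $p$-group and $r,s$ positive integers. Assume that:
\begin{enumerate}
\item[(a)] every subgroup of $P$ is generated by $r$ elements;
\item[(b)] if $x,y\in P$ both commute with $[x,y]$, then $[x,y]$ has order at most $s$.
\end{enumerate}
If $p>s$, then $P$ is abelian. In all cases, $P$ has an abelian normal subgroup of index at most $(rs^{\lambda+5})^r$, where $\lambda=\lceil\log_2r\rceil$.
\end{lem}
\begin{proof}
If $P$ is nonabelian, take a noncentral element $y$ of its second center, and $x$ not commuting with $y$. Then (b) gives $p\le s$. We assume $p\le s$ from now on.

Let $A$ be a maximal abelian normal subgroup, written additively. It is its own centralizer, so $Q:=P/A$ embeds into $\Aut(A)$. We first bound the exponent of $Q$.

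Suppose $x\in Q$ acts trivially on $A/p^2A$, and put $\phi=x-1$. For $k\geq2$ we have $\phi^kA\subseteq p^2\phi A$. Hence $(x^p-1)a\equiv p\phi(a)$ modulo $p^2\phi A$ for all $a\in A$. So $(x^p-1)A$ lies in $p\phi A$ and surjects onto $p\phi A/p^2\phi A$, that is, it equals $p\phi A$. By induction,
$$(x^{p^j}-1)A=p^j\phi A\qquad(j\geq0).$$
Thus the order of $x$ is the exponent $p^m$ of $\phi A$. Take $j=\lfloor m/2\rfloor$ and $\psi=x^{p^j}-1$. Then $\psi A\subseteq p^{j+2}A$, so
$$\psi^2A\subseteq p^{j+2}\psi A=p^{2j+2}\phi A=0.$$
Therefore (b) applies to a lift of $x^{p^j}$ and any $y\in A$. It shows that the exponent $p^{m-j}$ of $\psi A$ is at most $s$. Hence $x$ has order at most $s^2$.

An arbitrary $x\in Q$ acts unipotently on $A/pA$, which has dimension at most $r$. Let $p^a$ be the least power of $p$ with $p^a\geq r$. Then $x^{p^a}$ is trivial on $A/pA$, and $x^{p^{a+1}}$ is trivial on $A/p^2A$. So the exponent of $Q$ is at most $p^2rs^2\le rs^4$.

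By results of Lubotzky and Mann, a finite $p$-group satisfying (a) has a powerful subgroup of index at most $p^{r(\lambda+1)}$, and this subgroup is a product of $r$ cyclic subgroups \cite[Theorem 2.13 and Corollary 2.8]{DDMS}. Hence $|Q|\le s^{r(\lambda+1)}(rs^4)^r$.
\end{proof}

\section{Wild extensions and their fields of definition}\label{sec:wild}
In this section we fix a prime number $p$ and put $d=\wld_K(G)$.

\subsection{Construction}\label{sec:construct}
Choose a prime $\fp$ of $K$ over $p$. Let $k_1\subseteq k_2\subseteq\cdots$ be finite extensions of the maximal unramified extension of $K_\fp$, with union $\overline{K_\fp}$, and let $E$ be their ultraproduct. Then $\overline K\subseteq E$. By Lang's theorem the fields $k_i$, and hence $E$, are $C_1$. So $\Gal_E$ is projective \cite[II.3 and I.5.9]{Se}.

The normalized valuations of the $k_i$ give a valuation $v$ on $E$ with values in an ultrapower ${}^*\Z$ of $\Z$. The subgroup $\Z$ is convex, and $v(p)$ is larger than every integer. Let
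$$w:E^\times\to{}^*\Z/\Z$$
be the coarsening of $v$, with residue field $\kappa$. In this section, units and residues always refer to $w$. The value group of $w$ is divisible, $\kappa$ has characteristic $p$, and $w$ restricts to a $p$-adic valuation on $\overline K$.

The valuation $v$ induces a discrete valuation on $\kappa$. Let $t$ be a uniformizer. For every power $q$ of $p$, comparing values shows that
\begin{equation}\label{eq:independent}
1,t,\dots,t^{q-1}\ \text{ are linearly independent over }\kappa^q.
\end{equation}
Teichm\"uller representatives are additive modulo $p$, so they embed an ultrapower $C$ of $\overline{\F}_p$ into $\kappa$. The field $C$ is algebraically closed and uncountable. Thus it has infinite transcendence degree over $\F_p$, and $t$ is transcendental over $C$.

Extend $t$ to a $p$-basis of $\kappa$, and let $\partial$ be the partial derivative with respect to $t$. Then $\partial^p=0$, and $\partial$ vanishes on $\kappa^p\supseteq C$.

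\begin{lem}\label{lem:descend}
Let $q$ be a power of $p$, let $H\le G$, and let $\pi:H\to\mu_q^n$ be an epimorphism. Given $a_1,\dots,a_n\in\kappa^\times$, there exist a field $\overline K\subseteq F\subseteq E$ and units $f_1,\dots,f_n\in F$ such that:
\begin{enumerate}
\item[(a)] the residue field $\kappa_F$ of $F$ has transcendence degree at most $d$ over $\F_p$;
\item[(b)] $\bar f_i\in a_i(\kappa^\times)^q$ for all $i$;
\item[(c)] the Kummer map $\Gal_F\to\mu_q^n$ of $(f_1,\dots,f_n)$ lifts to a homomorphism to $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Lift the $a_i$ to units $\tilde a_i\in E$. By projectivity, their Kummer map lifts to $\rho:\Gal_E\to H$. A family parametrizing the finite extensions of $K_\fp$ also parametrizes its algebraic extensions. So by Lemma \ref{lem:compact}, the $G$-extension $\rho$ descends to a subfield $F_0$ of transcendence degree at most $d$, which we take algebraically closed in $E$. Then $\overline K\subseteq F_0$, and $\rho$ factors through a homomorphism $\Gal_{F_0}\to H$. Its composition with $\pi$ is the Kummer map of elements $x_i\in F_0^\times$, with $x_i\in\tilde a_i(E^\times)^q$.

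It remains to make the $x_i$ into units. In the $\Q$-vector space $w(E^\times)/w(\overline K^\times)$, the classes of $w(x_i)/q$ generate a free abelian group, of rank $s$ say. Choose $z_1,\dots,z_s\in E^\times$ whose values represent a basis of this group, and put $F=F_0(z_1,\dots,z_s)$. Abhyankar's inequality \cite[Theorem 3.4.3]{EP} gives
$$\trdeg(\kappa_F/\F_p)+s\le\trdeg(F/\overline K)\le d+s,$$
which is (a). There are $y_i\in F^\times$ with $w(y_i)=w(x_i)/q$. The units $f_i=x_iy_i^{-q}$ satisfy (b) and (c).
\end{proof}

\subsection{Reduction modulo $p$}\label{sec:reduce}
We now choose the $a_i$ generically, and find algebraically independent elements that survive multiplication by $q$-th powers. We begin with the estimate for commutators.

\begin{prop}\label{prop:commutator}
Let $x,y\in G$ have $p$-power order, and suppose that both commute with $[x,y]$. If $[x,y]$ has order $q$, then $q-1\le d$.
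\end{prop}
\begin{proof}
We may assume $q>1$. Put $H=\langle x,y\rangle$. Choose an irreducible representation of $H$ over $\overline K$ in which the central element $[x,y]$ acts by a primitive $q$-th root of unity. The images $X,Y$ of $x,y$ commute up to this root of unity, and $X^q,Y^q$ are scalars. So the representation has dimension $q$. The group $H$ acts on $M_q(\overline K)$ by conjugation, with $X$ and $Y$ as eigenvectors. Their two characters define an epimorphism $\pi:H\to\mu_q^2$.

Choose $c_0,\dots,c_{q-1}\in C$ algebraically independent over $\F_p$. Apply Lemma \ref{lem:descend} to $\pi$ and the elements $t$ and $\sum_i c_i^qt^i$. We obtain a field $F$ and units $f,g\in F$ with
\begin{equation}\label{eq:fg}
\bar f=\alpha^qt,\qquad \bar g=\beta^q\sum_{i=0}^{q-1}c_i^qt^i\qquad(\alpha,\beta\in\kappa^\times).
\end{equation}
Twisting $M_q$ by the Kummer map of $(f,g)$ gives the symbol algebra $(f,g)_q$, for a suitable choice of $\zeta$. By Lemma \ref{lem:descend}(c), the twisting cocycle lifts to $\GL_q$. Hence this algebra is split, by Hilbert's Theorem 90.

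Let $\theta^q=f$, and extend $w|_F$ to $F(\theta)$. Since $\bar f$ is not a $p$-th power, $1,\bar\theta,\dots,\bar\theta^{q-1}$ are linearly independent over $\kappa_F$. In particular $[F(\theta):F]=q$, and $g$ is a norm:
$$g=\prod_{\zeta\in\mu_q}\ \sum_{i=0}^{q-1}h_i\zeta^i\theta^i\qquad(h_i\in F).$$
By the same linear independence, each factor has value $\min_iw(h_i)$. As $g$ is a unit, this minimum is zero. Every $\zeta\in\mu_q$ reduces to $1$, so
$$\bar g=\Bigl(\sum_i\bar h_i\bar\theta^i\Bigr)^q=\sum_i\bar h_i^q\bar f^i.$$
Comparing with \eqref{eq:fg} and using \eqref{eq:independent}, we find $\bar h_i\alpha^i=\beta c_i$ for all $i$. Thus $\kappa_F$ contains the elements
$$\bar f\cdot(\bar h_{i+1}/\bar h_i)^q=t\,(c_{i+1}/c_i)^q\qquad(0\le i\le q-2).$$
They are algebraically independent over $\F_p$, so $q-1\le d$ by Lemma \ref{lem:descend}(a).
\end{proof}

To bound numbers of generators we use logarithmic derivatives. Choose elements $c_{ij}\in C$ algebraically independent over $\F_p$, and put
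\begin{equation}\label{eq:generic}
a_i=\prod_{j=1}^{p-1}(t-c_{ij})\qquad(1\le i\le n).
\end{equation}

\begin{lem}\label{lem:derivative}
Let $F$ and $f_1,\dots,f_n$ be given by Lemma \ref{lem:descend}, for $q=p$ and the elements \eqref{eq:generic}. Let $r$ be the dimension of the span of $\mathrm d\bar f_1,\dots,\mathrm d\bar f_n$ in $\Omega^1_{\kappa_F/\F_p}$. Then
$$r\le d\qquad\text{and}\qquad(p-1)(n-r)\le d.$$
\end{lem}
\begin{proof}
Say $\mathrm d\bar f_1,\dots,\mathrm d\bar f_r$ form a basis of the span. Then $\bar f_1,\dots,\bar f_r$ are $p$-independent in $\kappa_F$, hence algebraically independent over $\F_p$. So $r\le d$. Moreover, every $\bar f_i$ lies in $\kappa_F^p(\bar f_1,\dots,\bar f_r)$. The subfield
$$M=\kappa_F^p\bigl(\partial^m\bar f_l\ :\ 1\le l\le r,\ 0\le m\le p-1\bigr)$$
of $\kappa$ is stable under $\partial$, contains all the $\bar f_i$, and has transcendence degree at most $d+r(p-1)$.

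Since $\partial\bar f_i/\bar f_i=\partial a_i/a_i$, the field $M$ contains
$$\partial^{m-1}(\partial a_i/a_i)=(-1)^{m-1}(m-1)!\sum_{j=1}^{p-1}(t-c_{ij})^{-m}\qquad(1\le m\le p-1).$$
By Newton's identities, all the elements $(t-c_{ij})^{-1}$ are algebraic over $M$. They are algebraically independent, so $n(p-1)\le d+r(p-1)$.
\end{proof}

\begin{cor}\label{cor:rank}
Every $p$-subgroup $H\le G$ is generated by at most $d+d/(p-1)$ elements.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:derivative} to the Frattini quotient $H\to\mu_p^n$.
\end{proof}

\section{Proof of the main theorem and consequences}\label{sec:proof}

\subsection{Proof of part (1) of the main theorem}
As $G\neq1$, Corollary \ref{cor:rank} gives $d\geq1$. By that corollary and Proposition \ref{prop:commutator}, a Sylow $p$-subgroup $P$ satisfies the hypotheses of Lemma \ref{lem:group} with $r=2d$ and $s=d+1$. So $P$ has an abelian normal subgroup $A$ of index at most $J(d)$ and rank at most $2d$. Inducing a faithful representation of $A$ gives $e_p(G)\le2dJ(d)$.

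If $p>d+1$, then $P$ is abelian by Lemma \ref{lem:group}. Its rank is then $e_p(G)$, and it is at most $d+d/(p-1)<d+1$. \qed

\subsection{Proof of part (2) of the main theorem}
Put $N=|G|$ and assume $\mu_N\subseteq K$. In the next two lemmas, $k$ is a finite extension of some $K_\fp$, with residue characteristic $p$ and uniformizer $\varpi$. We fix $u\in k^\times$ such that $k(u^{1/N})/k$ is unramified of degree $N$. The elements $u$ and $\varpi$ play the role of the two tame parameters of \cite{KN}.

\begin{lem}\label{lem:split}
Every $\rho:\Gal_k\to G$ is a composition $\Gal_k\to P\rtimes\Lambda\to G$, where:
\begin{enumerate}
\item[(a)] $P\le G$ is a $p$-group, $\Lambda\le G$ is an abelian group on two generators normalizing $P$, and the second map is multiplication;
\item[(b)] the component $\rho_0:\Gal_k\to\Lambda$ is surjective, and factors through the Galois group of $k(u^{1/N},\varpi^{1/N})/k$.
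\end{enumerate}
\end{lem}
\begin{proof}
Let $D$ be the image of $\rho$, and $P$ the image of wild inertia. The tame quotient of $\Gal_k$ has Sylow $p$-subgroup $\Z_p$, hence cohomological $p$-dimension $1$. So $\rho$ modulo $P$ lifts to a tame homomorphism $\rho_0:\Gal_k\to D$ \cite[I.3.4]{Se}. Let $\Lambda$ be its image. The first map is $\sigma\mapsto(\rho(\sigma)\rho_0(\sigma)^{-1},\rho_0(\sigma))$.

The field cut out by $\rho_0$ lies in $k^{\rm ur}(\varpi^{1/e})$ for some $e\mid N$. As $\mu_e\subseteq k$, the latter field has Galois group $\hat\Z\times\Z/e$ over $k$. Since $N$ kills $\Lambda$, the remaining assertions follow.
\end{proof}

Let $P$ be a finite abelian $p$-group of rank $r$, acted on by a finite abelian group $\Gamma$ of order prime to $p$. The module $P/pP$ is a sum of modules $\F_p[\xi]$, where $\xi$ is a root of unity of order prime to $p$ and $\Gamma$ acts by powers of $\xi$. Let $L$ be the sum of the corresponding modules $\Z_p[\xi]$, with the basis $l_1,\dots,l_r$ formed by powers of the $\xi$. In this basis, $\Gamma$ acts by matrices whose entries are {\it algebraic over $\Q$}. By averaging, $L\to P/pP$ lifts to an equivariant surjection $L\to P$. Denote the image of $l_i$ by $m_i$.

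\begin{lem}\label{lem:average}
Let $k'/k$ be a Galois field extension with group $\Gamma$, and $\fm$ the maximal ideal of its ring of integers. Every element of $(k'^\times\otimes P)^\Gamma$ has the form
\begin{equation}\label{eq:average}
\varpi\otimes m+\sum_{\gamma\in\Gamma}\sum_{i=1}^r(1+\gamma f_i)\otimes|\Gamma|^{-1}\gamma m_i,
\end{equation}
where $m\in P^\Gamma$, $f_i\in\fm$, and $\sum_if_i\otimes l_i\in\fm\otimes_{\Z_p}L$ is $\Gamma$-invariant.
\end{lem}
\begin{proof}
Put $U^j=1+\fm^j$. The residue field of $k'$ has multiplicative group of order prime to $p$, so the valuation gives an exact sequence
$$0\to U^1\otimes P\to k'^\times\otimes P\to P\to0.$$
Taking $\Gamma$-invariants is exact on $\Z_p[\Gamma]$-modules, and the valuation of $\varpi$ in $k'$ is prime to $p$. After subtracting some $\varpi\otimes m$, we may thus assume our element lies in $(U^1\otimes P)^\Gamma$. Lift it to $(U^1\otimes_{\Z_p}L)^\Gamma$.

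Let $\epsilon=|\Gamma|^{-1}\sum_\gamma\gamma$. It suffices to show that the continuous map
$$\Phi:(\fm\otimes_{\Z_p}L)^\Gamma\to(U^1\otimes_{\Z_p}L)^\Gamma,\qquad\sum_if_i\otimes l_i\mapsto\epsilon\sum_i(1+f_i)\otimes l_i,$$
is surjective. Let $f$ be in its domain and $g\in(\fm^j\otimes L)^\Gamma$. We have
$$(1+f_i+g_i)/(1+f_i)\equiv1+g_i\pmod{\fm^{j+1}}.$$
So $\Phi(f+g)-\Phi(f)$ lies in $U^j\otimes L$. Under the identification $U^j/U^{j+1}=\fm^j/\fm^{j+1}$, its class is that of $\epsilon g=g$. Every invariant class in $(\fm^j/\fm^{j+1})\otimes L$ is represented by such a $g$. Surjectivity follows by successive approximation.
\end{proof}

We now prove part (2) using Lemma \ref{lem:compact}. Let $E$ be any ultraproduct of finite extensions $k_i$ of fields $K_{\fp_i}$. A $G$-extension $\rho$ of $E$ is an ultraproduct of $G$-extensions of the $k_i$, and we apply Lemma \ref{lem:split} to each of these. As $G$ is finite, we may assume $P$ and $\Lambda$ do not depend on $i$. Then $\rho$ factors through $P\rtimes\Lambda$. Its component $\rho_0$ is surjective, and is split by $E(u^{1/N},\varpi^{1/N})$ for the elements $u=(u_i)$ and $\varpi=(\varpi_i)$ of $E$.

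Let $F_0$ be the algebraic closure of $K(u,\varpi)$ in $E$, so that $\rho_0$ factors through $\Gal_{F_0}$. If $P=1$, this shows $\ed_K(\rho)\le2$. Otherwise all the $k_i$ have the same residue characteristic $p$. Let $\mathcal P$ be the finite group scheme over $F_0$ obtained by twisting $P$ by $\rho_0$. The $P$-component of $\rho$ defines a class $c\in H^1(E,\mathcal P)$. If $c$ descends to a field $F_0\subseteq F\subseteq E$, then so does $\rho$. It therefore suffices to find such an $F$ with
$$\trdeg(F/F_0)\le e_p^*(G).$$
Write $e=e_p(G)$. Let $\Gamma$ be the image of $\Lambda$ in $\Aut(P)$, and $\Lambda_p$ the Sylow $p$-subgroup of $\Lambda$.

\smallskip
{\it Case 1: the Sylow $p$-subgroups of $G$ are abelian.} Then $P\Lambda_p$ is abelian. So $P$ is abelian of rank $r\le e$, and $\Gamma$ has order prime to $p$. Let $E'/E$ and $F_0'/F_0$ be the $\Gamma$-extensions of fields cut out by $\rho_0$. Restriction and Kummer theory give
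$$H^1(E,\mathcal P)=H^1(E',P)^\Gamma=(E'^\times\otimes P)^\Gamma.$$
By Lemma \ref{lem:average} and \L o\'s's theorem, $c$ has the form \eqref{eq:average}, with $f_i\in E'$ and $\sum f_i\otimes l_i$ invariant. Invariance expresses each $\gamma f_i$ as a linear combination of $f_1,\dots,f_r$. The coefficients are algebraic over $\Q$ and lie in $E$, hence in $F_0$.

Consequently $F'=F_0'(f_1,\dots,f_r)$ is stable under $\Gamma$. Put $F=F'^\Gamma$. Then \eqref{eq:average} defines an element of $(F'^\times\otimes P)^\Gamma=H^1(F,\mathcal P)$ mapping to $c$, and $\trdeg(F/F_0)\le r\le e$.

\smallskip
{\it Case 2: the Sylow $p$-subgroups of $G$ are nonabelian.} Then $p\le e$. The $p$-group $P\Lambda_p$ has a faithful representation $V$ of dimension $e$. It is monomial, and it is defined over $K$ since $\mu_N\subseteq K$. Thus $P$ has a normal abelian subgroup of rank at most $e$ whose index divides $e!$. It follows that $P$ is generated by $2e$ elements.

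Let $\Gamma'$ be the part of $\Gamma$ of order prime to $p$. It acts faithfully on the Frattini quotient of $P$, so its elements have order less than $p^{2e}$. As it is abelian on two generators, $|\Gamma'|\le p^{4e}\le e^{4e}$.

Let $I$ be the annihilator of $V$ in the group algebra $K[P]$. It is stable under $\Lambda_p$, so it has at most $|\Gamma'|$ conjugates under $\Lambda$. Let $B$ be the quotient of $K[P]$ by their intersection. Then $\dim_KB\le e^2|\Gamma'|\le e^{4e+2}$, and $P$ embeds $\Lambda$-equivariantly into $B^\times$. Twisting by $\rho_0$ embeds $\mathcal P$ into the unit group $\mathcal U$ of a semisimple $F_0$-algebra of the same dimension. By Hilbert's Theorem 90, $H^1(E,\mathcal U)=1$. So $c$ is the fiber of $\mathcal U\to\mathcal U/\mathcal P$ at an $E$-point. The residue field $F$ of this point satisfies $\trdeg(F/F_0)\le e^{4e+2}$. \qed

\subsection{Sharper bounds for particular groups}\label{sec:consequences}
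For specific groups, Section \ref{sec:wild} gives much more than the general bound $J(d)$. Let $q$ be a prime power, and $H_q$ the group of upper unitriangular $3\times3$ matrices over $\Z/q$. It has a faithful representation of dimension $q$ over $\Q(\mu_q)$. So Proposition \ref{prop:commutator} determines its arithmetic dimension up to one:

\begin{cor}
For every number field $K$ one has $q-1\le\wld_K(H_q)\le\ad_K(H_q)$. If $\mu_q\subseteq K$, then also $\ad_K(H_q)\le q$.
\end{cor}

\begin{prop}
If $G$ contains an extraspecial group of order $p^{1+2g}$, then $\wld_K(G)\geq g(p-1)$. In particular, $\ad_K(\PSL_n(\F_p))\geq(n-2)(p-1)$.
\end{prop}
\begin{proof}
The extraspecial group $H$ is a central product of $g$ nonabelian groups of order $p^3$. Take the tensor product of the representations used in Proposition \ref{prop:commutator}, and the corresponding epimorphism $H\to\mu_p^{2g}$. Apply Lemma \ref{lem:descend} to the elements \eqref{eq:generic}. As before, $\bigotimes_i(f_{2i-1},f_{2i})_p$ is split over $F$. By the Merkurjev--Suslin theorem \cite[Chapter 8]{GS}, $K_2(F)/p$ injects into the Brauer group. Hence $\sum_i\{f_{2i-1},f_{2i}\}=0$ in $K_2(F)/p$.

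This relation follows from bilinearity and Steinberg relations within a finitely generated subgroup $S\le F^\times$ containing the $f_i$. Since $w(S)$ is free, the residue map on the units of $S$ extends to a homomorphism $\nu:S\to\kappa_F^\times$. If $x,y\in S$ and $x+y=1$, then comparing values shows that one of the following holds:
$$\nu(x)+\nu(y)=1,\qquad\nu(x)=1,\qquad\nu(y)=1,\qquad\nu(x)=-\nu(y).$$
In each case $\mathrm d\log\nu(x)\wedge\mathrm d\log\nu(y)=0$. Therefore
$$\sum_{i=1}^g\mathrm d\log\bar f_{2i-1}\wedge\mathrm d\log\bar f_{2i}=0\quad\text{in }\Omega^2_{\kappa_F/\F_p}.$$
So the dual of the span of the $\mathrm d\log\bar f_i$ embeds as an isotropic subspace of the standard symplectic space $\kappa_F^{2g}$. Its dimension $r$ is thus at most $g$, and Lemma \ref{lem:derivative} gives $\wld_K(G)\geq(p-1)(2g-r)\geq(p-1)g$.

For the last assertion, use the unitriangular matrices whose off-diagonal entries lie in the first row and last column.
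\end{proof}

\begin{cor}
Fix $d$. Apart from groups $\PSL_2(\F_{p^f})$ with $f\le2d$, only finitely many nonabelian finite simple groups have arithmetic dimension at most $d$ over some number field.
\end{cor}
\begin{proof}
We use the classification of finite simple groups. Corollary \ref{cor:rank} bounds the degree of an alternating group. For a group of Lie type over $\F_{p^f}$, it bounds both $f$ and the Lie rank, and it gives $f\le2d$ in type $A_1$. In all other types the Sylow $p$-subgroup is nonabelian when $p>3$, so $p\le\max(3,d+1)$.
\end{proof}

\appendix
\section{Connected groups}\label{sec:connected}
The definition of $\ad_K(G)$ in \S\ref{sec:families} applies to any algebraic group $G$, with torsors in place of $G$-extensions. Split reductive groups have unbounded essential $p$-dimension. The following theorem therefore shows that part (1) of the main theorem has no analogue for them. Its class field theory step is the classical common slot argument, cf.\ \cite{Len}.

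\begin{thm}
Let $G$ be a split connected reductive group over a totally imaginary number field $K$. Assume $\mu_n\subseteq K$, where $n$ is the exponent of the fundamental group of the derived group of $G$. Then a single $G$-torsor over an open subset of $\mathbb A^2_K$ specializes to every $G$-torsor over every finite extension of $K$. In particular, $\ad_K(G)\le2$.
\end{thm}
\begin{proof}
By Hilbert's Theorem 90, every $G$-torsor over a field reduces to the derived group. So assume $G$ is semisimple. Let $X$ be the cocharacter lattice, $Q$ the coroot lattice, $W$ the Weyl group, and $A=X/Q$. The kernel of the simply connected cover of $G$ is $\mu=A\otimes\mu_n$. For a field $L\supseteq K$ we have a boundary map
$$\delta:H^1(L,G)\to H^2(L,\mu).$$
Torsors under simply connected semisimple groups over totally imaginary number fields are trivial \cite[Theorem 6.6]{PR}. By twisting, $\delta$ is injective when $L/K$ is finite.

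Choose distinct $c_a\in K$ for $a\in A$. Choose $f_a\in K[s]$ with a simple zero at $c_a$ and with $f_a(c_b)=1$ for $b\neq a$. Using Kummer theory, put
$$\chi=\sum_{a\in A}f_a\otimes a\in K(s)^\times\otimes A=H^1(K(s),A).$$

We claim that over $F=K(s,t)$, the class $(t)\cup\chi$ lies in the image of $\delta$. The stabilizer of an alcove in $X\rtimes W$ maps isomorphically onto $A$. So $\chi$ lifts to a homomorphism $\sigma\mapsto(\lambda_\sigma,w_\sigma)$ from $\Gal_F$ to $X\rtimes W$. By \cite{Gil,Rag}, every class in $H^1(F,W)$ is the type of a maximal torus of $G_F$. Thus there is a maximal torus $T$ whose cocharacter lattice is $X$ with Galois action $\sigma\mapsto w_\sigma$, and $\sigma\mapsto\lambda_\sigma(t)$ is a cocycle in $T$. With $\tau^n=t$, it lifts to the cochain $(n\lambda_\sigma)(\tau)$ in the simply connected cover. The coboundary of this cochain is $(\sigma,\sigma')\mapsto\chi(\sigma')\otimes(\sigma\tau/\tau)$, proving the claim.

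Spread out the resulting torsor, and the formula for its boundary, over a dense open set $U\subseteq\mathbb A^2_K$. Let $L/K$ be finite and $\beta\in H^2(L,\mu)$. Since $\delta$ is injective, it suffices to find $(s_0,t_0)\in U(L)$ with $(t_0)\cup\chi(s_0)=\beta$. The class $\beta$ is determined by its local invariants $\beta_v\in A$. These vanish for almost all $v$ and have sum zero.

By weak approximation, choose $s_0\in L$ as follows. For each $v$ with $a:=\beta_v\neq0$, require that $v(f_a(s_0))\equiv1$ modulo $n$, and that $s_0$ be so close to $c_a$ that $f_b(s_0)\in(L_v^\times)^n$ for all $b\neq a$. Then $\chi(s_0)$ maps the decomposition group at $v$ onto $\langle\beta_v\rangle$.

Let $\psi$ be the $A$-valued idele class character corresponding to $\chi(s_0)$, and $M/L$ the extension it cuts out. There is an idele $x$ with $\psi_v(x_v)=\beta_v$ for all $v$. As $\psi(x)=0$, Artin reciprocity shows that $x$ is the product of some $t_0\in L^\times$ and an idele norm from $M$. So $\psi_v(t_0)=\beta_v$ for all $v$. These are the local invariants of $(t_0)\cup\chi(s_0)$, up to an overall sign which is removed by inverting $t_0$.

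There are infinitely many choices of $s_0$, and $t_0$ may be multiplied by any $n$-th power. Hence we can take $(s_0,t_0)\in U(L)$.
\end{proof}

\end{document}
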